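\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\floatstyle{ruled}
\newfloat{algorithm}{t}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Graph Sparsification by Edge-Connectivity \\ without Splitting-Off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that sampling edges at rates inversely proportional to their
edge connectivities produces a cut sparsifier with $O(n\log^2(n)/\eps^2)$ edges.
This theorem is due to Fung and Harvey and, independently, to Hariharan and Panigrahi.
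Their proofs count cuts by analyzing a randomized algorithm that alternates contraction with
connectivity-preserving splitting-off.
We obtain the same count from the triangle inequality and an induction.
One Chernoff bound then finishes the proof, with no separate argument for weighted graphs.
\end{abstract}

\section{Introduction}

A \emph{cut sparsifier} of a weighted graph $G$ on $n$ vertices is a reweighted subgraph in which
each cut keeps its weight up to a factor $1\pm\eps$.
Algorithms for cut problems can be run on the sparsifier in place of $G$, so one wants it to have
few edges. The usual way to find one is random sampling.

Karger~\cite{KargerSkel} analyzed uniform sampling, which works well when the minimum cut is large.
Bencz\'ur and Karger~\cite{BK} handled all graphs with $O(n\log n/\eps^2)$ edges by sampling
according to edge strength.
Spielman and Srivastava~\cite{SS} reached the same size with effective resistances, and Batson,
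Spielman and Srivastava~\cite{BSS} removed the logarithm by a deterministic method.
Bencz\'ur and Karger asked whether ordinary edge connectivity could take the place of strength.
Fung and Harvey~\cite{FH} and Hariharan and Panigrahi~\cite{HP} showed that it can, at the cost of
a second logarithm; see also their joint paper~\cite{FHHP}.

These proofs have two parts. The first counts the ways in which a small cut can meet the highly
connected edges. It rests on splitting-off: Fung and Harvey invoke a theorem of Mader~\cite{Mader},
and Hariharan and Panigrahi prove the case they need by uncrossing tight cuts.
The second part is a union bound. In~\cite{FH} it involves three kinds of bad events and, for
large weights, estimates on the inverse of the Chernoff exponent.
We simplify both parts.
\begin{itemize}
\item To count a family of small cuts, we find two vertices that few members of the family
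separate, merge them, and apply induction. The pair is found by packing disjoint balls.
Nothing is split off, and there is no randomized algorithm to analyze.
\item The union bound uses one kind of bad event. Large weights are handled by the trivial fact
that a graph has at most $2^n$ cuts.
\end{itemize}
The entire proof of the main theorem is in Sections~\ref{sec:sampling} and~\ref{sec:counting}.
It uses no outside result.

\subsection{Notation}

Graphs are undirected and have $n\ge2$ vertices. They may have parallel edges but no loops.
Each edge $e$ has a positive integer weight $u_e$, and $u(F)=\sum_{e\in F}u_e$.
A set $S\subseteq V$ \emph{separates} two vertices if it contains exactly one of them.
The cut $\delta(S)$ consists of the edges whose ends $S$ separates.
We write $\lg$ for $\log_2$.

The \emph{edge connectivity} $k_e$ is the least weight of a cut containing $e$.
Two related quantities appear only in the consequences of the main theorem.
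The \emph{strength} $k'_e$ is the largest $k$ such that $e$ lies in a $k$-edge-connected induced
subgraph. The \emph{effective conductance} $c_e$ is the minimum of
$\sum_{xy\in E}u_{xy}(\phi(x)-\phi(y))^2$ over all $\phi:V\to\mathbb{R}$ that take the values $0$
and $1$ at the two ends of $e$.

\subsection{Our results}

We give a new proof of the following theorem, which is Theorem~1.1 of~\cite{FH}.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a graph with weights $u$, and let $1\le\kappa_e\le k_e$ for each edge $e$.
Let $0<\eps\le1$ and $\beta\ge1$, and let $\rho$ be an integer with
$\rho\ge 48(\beta+5)\lg^2(n)/\eps^2$.
With probability at least $1-n^{-\beta}$, the output of Algorithm~\ref{alg:sample} satisfies
\begin{equation}\label{eq:cuts}
|w(\delta(S))-u(\delta(S))|~\le~\eps\cdot u(\delta(S))\qquad\forall S\subseteq V.
\end{equation}
Also, with probability at least $1-n^{-\beta}$,
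\begin{equation}\label{eq:size}
|E'|~\le~2\rho\sum_{e\in E}\frac{u_e}{\kappa_e}+\beta\ln n.
\end{equation}
\end{theorem}

\begin{algorithm}
\textbf{input:} a graph $G=(V,E)$, weights $u$, estimates $\kappa$, and an integer $\rho$\\
\textbf{output:} a graph $G'=(V,E')$ with weights $w$\\[3pt]
For each $e\in E$\\
\hspace*{2em}Run $\rho u_e$ independent trials, each succeeding with probability $1/\kappa_e$\\
\hspace*{2em}Set $w_e$ to $\kappa_e/\rho$ times the number of successes\\
Return $E'=\{e:w_e>0\}$ and $w$
\caption{The sampling scheme of \cite{FH}, with its $\rho$ rounds performed together.}
\label{alg:sample}
\end{algorithm}

The hypothesis $\eps\ge1/n$ of~\cite{FH} is not needed.
The size bound is printed there with $k_e$ in place of $\kappa_e$.
That is a misprint: the calculation in \cite[\S2.3]{FH} gives \eqref{eq:size}, and the printed
version fails for the complete graph with $u_e=\kappa_e=1$.

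The usual choices of $\kappa_e$ are treated in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:choices}
Let $\kappa$ be any of $k$, $k'$ and $c$. For a suitable $\rho=O(\log^2(n)/\eps^2)$, with high
probability \eqref{eq:cuts} holds and $|E'|=O(n\log^2(n)/\eps^2)$.
\end{corollary}

The same proof covers the second construction of~\cite{FH}, a union of random spanning trees;
see Section~\ref{sec:trees}.
We do not address the conjecture in~\cite{HP} that one logarithm suffices in Theorem~\ref{thm:main}.

\paragraph{Counting Small Cuts.}
The combinatorial content of Theorem~\ref{thm:main} lies in the next statement, also due
to~\cite{FH,HP}. We prove it in Section~\ref{sec:counting}.

\begin{theorem}\label{thm:count}
Let $B\subseteq E$ and $K>0$ be such that $k_e\ge K$ for all $e\in B$.
For each integer $\alpha\ge1$,
\[
\bigl|\{\,\delta(S)\cap B~:~S\subseteq V,\ u(\delta(S))\le\alpha K\,\}\bigr|~\le~n^{2\alpha}.
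\]
\end{theorem}

Integer $\alpha$ is all that we use. Appendix~\ref{app:real} recovers the version in~\cite{FH},
which has real $\alpha$ and a strict inequality.

\subsection{Relation to earlier arguments}

The plan of Section~\ref{sec:sampling} comes from~\cite{FH,HP}: group the edges by connectivity,
and take a union bound over the intersections of cuts with each group.
A single tail bound with additive slack is already used in~\cite{HP}.
The recurrence in Section~\ref{sec:counting} is the one from Karger's contraction
algorithm~\cite{KargerContract}.

The closest precedent for our counting argument is the work of Chen and Tan~\cite{CT}.
They count the bipartitions of a terminal set that come from nearly minimum terminal cuts.
Like us, they add up the cuts being counted to form a metric, and they grow balls in it.
They go on to use laminar families, LP duality and an integrality gap bound.
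Their theorem measures cuts against the cheapest cut separating \emph{any} two terminals.
It therefore does not directly give Theorem~\ref{thm:count}, where different edges of $B$ may be
separated from one another by cuts far smaller than $K$.
Other ways of counting cuts appear in~\cite{BCW,CX}, for global minimum cuts and $k$-cuts.

Our Lemma~\ref{lem:pair} also follows from an inequality of Chaudhuri, Subrahmanyam, Wagner and
Zaroliagis~\cite{CSWZ}, which Chen and Tan generalize. Its proof is the simplest case of moat
packing~\cite{AKR,GW}. Using a packing argument to find a rarely separated pair is familiar from
spanning trees of low crossing number~\cite{CW}.
What we believe to be new is that this lemma and an induction give all of Theorem~\ref{thm:count},
together with the treatment of large weights in Section~\ref{sec:sampling}.

\section{Sparsifiers by sampling edges independently}\label{sec:sampling}

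This section derives Theorem~\ref{thm:main} from Theorem~\ref{thm:count}.
We use a standard Chernoff bound in the following form.

\begin{lemma}\label{lem:chernoff}
Let $X=\sum_h X_h$ be a finite sum of independent random variables with values in $[0,M]$, and let
$\mu=\E[X]$. For $0<\eta\le1$ and $\tau\ge0$, each of $X-\mu$ and $\mu-X$ exceeds
$\eta\mu+M\tau/\eta$ with probability at most $e^{-\tau}$.
\end{lemma}

\begin{proof}
Scale so that $M=1$, and let $\lambda=\pm\eta$.
Since $e^y\le1+y+y^2$ for $|y|\le1$, and $X_h^2\le X_h$, we have
$\E[e^{\lambda X_h}]\le e^{(\lambda+\eta^2)\E[X_h]}$.
Multiplying over $h$ gives $\E[e^{\lambda(X-\mu)}]\le e^{\eta^2\mu}$.
By Markov's inequality, $\Pr[\lambda(X-\mu)>\eta^2\mu+\tau]\le e^{-\tau}$.
\end{proof}

\subsection{One kind of bad event}

Partition the edges into the classes $E_i=\{e:2^i\le k_e<2^{i+1}\}$ for $i\ge0$.
As $k_e$ depends only on the ends of $e$, at most $\binom n2$ classes are non-empty.
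We ignore the empty ones. Define
\begin{align*}
\cF_{i,j}&=\{\,\delta(S)\cap E_i~:~S\subseteq V,\ u(\delta(S))\le j2^i\,\}
  \qquad\text{for }j=1,\dots,n-1,\\
\cF_{i,n}&=\{\,\delta(S)\cap E_i~:~S\subseteq V\,\}.
\end{align*}
Then $|\cF_{i,j}|\le n^{2j}$ for every $j$.
For $j<n$ this is Theorem~\ref{thm:count} with $B=E_i$ and $K=2^i$.
For $j=n$ it holds because there are only $2^n$ sets $S$.

Let $F\in\cF_{i,j}$. The weight $w(F)$ has mean $u(F)$ and is a sum of independent terms, each at
most $M=2^{i+1}/\rho$, since $\kappa_e\le k_e<2^{i+1}$ on $E_i$.
Apply Lemma~\ref{lem:chernoff} with $\eta=\eps/2$ and $\tau=(\beta+5)j\ln n$.
The choice of $\rho$ gives $M\tau/\eta\le\eps j2^i/(12\lg n)$, so
\begin{equation}\label{eq:good}
|w(F)-u(F)|~\le~\frac{\eps}{2}\,u(F)+\frac{\eps}{12\lg n}\,j2^i
\end{equation}
fails with probability at most $2n^{-(\beta+5)j}$.
The probability that it fails for some $i$, $j$ and $F\in\cF_{i,j}$ is therefore at most
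\[
\binom n2\sum_{j=1}^n n^{2j}\cdot2n^{-(\beta+5)j}~\le~n^{3}\cdot n^{-(\beta+3)}~=~n^{-\beta}.
\]

\subsection{Every cut is preserved}

Suppose that \eqref{eq:good} always holds, and let $C$ be a cut of weight $W>0$.
Each $e\in C$ has $k_e\le W$, so $C$ meets only classes with $2^i\le W$.
For each such class we choose an index $j_i$ with $C\cap E_i\in\cF_{i,j_i}$.
\begin{itemize}
\item If $W/n<2^i\le W$, take $j_i=\lceil W/2^i\rceil\le n$.
There are at most $\lg n+1$ such $i$, and each has $j_i2^i\le2W$.
\item If $2^i\le W/n$, take $j_i=n$.
The numbers $j_i2^i$ are distinct terms of a geometric series, with sum at most $2W$.
\end{itemize}
Hence $\sum_i j_i2^i\le2W(\lg n+2)\le6W\lg n$.
Adding \eqref{eq:good} over the sets $C\cap E_i$ yields
\[
|w(C)-W|~\le~\frac\eps2\,W+\frac{\eps}{12\lg n}\cdot6W\lg n~=~\eps W,
\]
which is \eqref{eq:cuts}.

\subsection{The number of edges}

The size of $E'$ is at most the total number of successful trials, whose mean is
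$\rho\sum_e u_e/\kappa_e$.
Lemma~\ref{lem:chernoff} with $M=\eta=1$ and $\tau=\beta\ln n$ gives \eqref{eq:size}.
This proves Theorem~\ref{thm:main}.

\section{Proof of the cut-counting theorem}\label{sec:counting}

Fix $K$ and $\alpha$. As in~\cite{FH}, call the edges of $B$ and their endpoints \emph{black}.
We use the hypothesis on $B$ through one consequence: if a set contains exactly one black vertex,
then its cut contains a black edge, and so has weight at least $K$.

\subsection{Finding a close pair}

\begin{lemma}\label{lem:pair}
Suppose there are $r\ge2$ black vertices. Let $\cS$ be a non-empty family of sets $S\subseteq V$,
each with $u(\delta(S))\le\alpha K$.
Then some two black vertices are separated by at most a $2\alpha/r$ fraction of the members of $\cS$.
\end{lemma}

The idea is to treat this fraction as a distance. The graph then has volume at most $\alpha K$,
while a ball of radius $D$ around a black vertex has volume at least $KD$.
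So $r$ disjoint balls must have small radius.

\begin{proof}
For $x,y\in V$, let $\ell(x,y)$ be the fraction of members of $\cS$ that separate $x$ and $y$.
Then $\ell$ satisfies the triangle inequality, and $\sum_{xy\in E}u_{xy}\ell(x,y)\le\alpha K$,
because this sum is the average of $u(\delta(S))$ over $\cS$.
Let $2D$ be the least distance between two distinct black vertices. For each black vertex $t$, put
\[
f_t(x)=\max\{0,\,D-\ell(t,x)\}.
\]
For $0\le\theta<D$, the only black vertex in the ball $\{x:f_t(x)>\theta\}$ is $t$. Therefore
\begin{equation}\label{eq:ball}
\sum_{xy\in E}u_{xy}\,|f_t(x)-f_t(y)|
~=~\int_0^D u\bigl(\delta(\{x:f_t(x)>\theta\})\bigr)\,d\theta~\ge~KD.
\end{equation}

Next, every edge $xy$ satisfies
\begin{equation}\label{eq:disjoint}
\sum_{t\text{ black}}|f_t(x)-f_t(y)|~\le~\ell(x,y).
\end{equation}
Indeed, by the choice of $D$, at most one of the functions $f_t$ is positive at any given vertex.
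If the sum has at most one non-zero term, \eqref{eq:disjoint} follows from the triangle inequality.
Otherwise $f_s(x)>0$ and $f_t(y)>0$ for some $s\ne t$, and the sum equals
$2D-\ell(s,x)-\ell(t,y)$. This is at most $\ell(x,y)$, since $2D\le\ell(s,t)$.

Summing \eqref{eq:ball} over $t$ and applying \eqref{eq:disjoint} gives $rKD\le\alpha K$.
Thus $2D\le2\alpha/r$.
\end{proof}

\subsection{Contracting the pair}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $r\ge1$, let $N(r)$ be the largest value of the count in the theorem, over all $G$ and $B$
that satisfy its hypothesis and have at most $r$ black vertices.
The set $\delta(S)\cap B$ is determined by the unordered partition of the black vertices that $S$
induces, so $N(r)\le2^{r-1}$. We claim that
\begin{equation}\label{eq:rec}
N(r)~\le~\frac{r}{r-2\alpha}\,N(r-1)\qquad\text{for }r>2\alpha.
\end{equation}

It suffices to consider an instance with exactly $r$ black vertices.
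For each set being counted, choose one $S$ with $u(\delta(S))\le\alpha K$ that induces it, and let
$\cS$ be the resulting family.
Identify the two black vertices given by Lemma~\ref{lem:pair}, and delete any loops from $E$ and $B$.
Every cut of the new graph is a cut of the old one, so the remaining black edges still have
connectivity at least $K$. At most $r-1$ black vertices remain.
At least $(1-2\alpha/r)|\cS|$ members of $\cS$ do not separate the identified pair.
Their cuts survive unchanged and have distinct intersections with $B$.
Hence $(1-2\alpha/r)|\cS|\le N(r-1)$, proving \eqref{eq:rec}.

If $n\le2\alpha$ then $N(n)\le2^{n-1}\le n^{2\alpha}$. Otherwise, iterating \eqref{eq:rec} gives
\[
N(n)~\le~2^{2\alpha-1}\prod_{r=2\alpha+1}^{n}\frac{r}{r-2\alpha}
~=~2^{2\alpha-1}\binom{n}{2\alpha}~\le~n^{2\alpha}.\qedhere
\]
\end{proof}

\section{Sparsifiers by sampling spanning trees}\label{sec:trees}

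Let $G$ be connected, and regard each edge $e$ as $u_e$ parallel copies.
We quote two facts about a uniformly random spanning tree $T$ of this multigraph; see
\cite[Chapter~4]{LP}. They are not used in the proof of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(T1)] (Kirchhoff.) Each copy of $e$ lies in $T$ with probability $1/c_e$.
\item[(T2)] (Feder and Mihail~\cite{FM}.) For each copy $a$, the indicator of $a\in T$ has
non-positive covariance with every increasing function of $T\setminus\{a\}$.
\end{itemize}

\begin{theorem}[\cite{FH}]
Let $\eps$, $\beta$ and $\rho$ be as in Theorem~\ref{thm:main}.
Draw $\rho$ independent uniform spanning trees, and let $w_e$ be $c_e/\rho$ times the number of
them that contain a copy of $e$.
Then at most $\rho(n-1)$ edges have positive weight, and \eqref{eq:cuts} holds with probability at
least $1-n^{-\beta}$.
\end{theorem}

\begin{proof}
The bound on the number of edges is immediate.
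Write $w(F)=\sum_hX_h$, with one term for each tree and each copy of an edge of $F$.
By (T1) these terms have the same marginals as the trials of Algorithm~\ref{alg:sample} with
$\kappa_e=c_e$. Moreover $c_e\le k_e$, as one sees by taking $\phi$ to be the indicator of one side
of a lightest cut containing $e$.
Section~\ref{sec:sampling} used independence only in Lemma~\ref{lem:chernoff}, to obtain
$\E[\prod_he^{\lambda X_h}]\le\prod_h\E[e^{\lambda X_h}]$.
For a fixed $\lambda$, the factors belonging to one tree are positive, and they are all increasing
or all decreasing functions of that tree. So (T2) lets us remove them from the expectation one at a
time. Different trees are independent, so the inequality still holds and the proof goes through.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{cor:choices}}\label{app:cor}

The definitions give $u_e\le k'_e\le k_e$ and $u_e\le c_e\le k_e$, so Theorem~\ref{thm:main} applies
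to all three choices. By \eqref{eq:size}, it remains to check that $\sum_eu_e/\kappa_e\le n-1$.
For $\kappa=c$, sum (T1) over the edges of each component.

For $\kappa=k'$, and hence for $\kappa=k$, we recall the argument of~\cite{BK}.
While some component has an edge, delete a minimum cut of that component, of weight $\lambda$ say.
The component is a $\lambda$-edge-connected induced subgraph of $G$, so the deleted edges have
$k'_e\ge\lambda$ and contribute at most $1$ to the sum.
Each step increases the number of components, so there are at most $n-1$ steps.

\section{Theorem~\ref{thm:count} for real $\alpha$}\label{app:real}

We show that $N(n)<n^{2\alpha}$ for every real $\alpha\ge1$.
Neither Lemma~\ref{lem:pair} nor \eqref{eq:rec} used the integrality of $\alpha$.
Let $R=\lceil2\alpha\rceil$. If $n\le R$ then $N(n)\le2^{R-1}<n^{2\alpha}$.
Otherwise \eqref{eq:rec} gives $N(n)\le P(2\alpha)$, where
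\[
P(x)=2^{R-1}\prod_{r=R+1}^n\frac{r}{r-x}.
\]
Since $R\ge2$ and $2^{R-1}\le R!$, we have
\[
P(R-1)=\frac{2^{R-1}}{R!}\cdot\frac{n!}{(n-R+1)!}\le n^{R-1}
\qquad\text{and}\qquad
P(R)=\frac{2^{R-1}}{R!}\cdot\frac{n!}{(n-R)!}<n^R.
\]
The function $\ln P(x)-x\ln n$ is convex on $[R-1,R]$, so it is negative on $(R-1,R]$.
This interval contains $2\alpha$.

\end{document}
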